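# Nonlinear network evolution with self-reinforcement

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the self-reinforced preferential attachment tree, a new vertex chooses its parent with probability proportional to the sum, over all earlier times, of a function $f$ of the degree. The model has so far been analysed only for affine $f$, where the total weight is deterministic. We determine its phase diagram for $f(k)=k^\alpha$ and all $\alpha>0$. For $\alpha\le1$ the tree converges locally almost surely, and for $\alpha<1$ the limiting degree distribution has a stretched-exponential tail whose constant we identify. A persistent hub exists if and only if $\alpha>\frac12$. For $\alpha>1$ the hub receives $n-o(n)$ of the first $n$ edges, all other degrees stay finite, and the infinite tree changes shape at each $\alpha=1+1/k$. The local limit theorem extends to general memory profiles, including networks with macroscopic delay, and to every nondecreasing $f$ with $f(k)/k$ nonincreasing. It follows from a coupling with a branching process in which all but $o(n)$ vertices have the same parent.

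## 1. Introduction

Preferential attachment explains hubs by letting popularity attract further popularity. What the mechanism produces depends on its strength. When a vertex of degree $k$ has weight $k^\alpha$, degrees have stretched-exponential tails for $\alpha<1$ and power-law tails for $\alpha=1$, while for $\alpha>1$ one vertex takes over. This picture was predicted by Krapivsky and Redner [13] and made rigorous in work of Rudas, Tóth and Valkó [17] and Oliveira and Spencer [15]. A further transition at $\alpha=\frac12$ decides whether the identity of the largest hub eventually stabilises [3, 8]. For trees, the main tool is the Athreya–Karlin embedding [2], under which the vertices become independent individuals in a continuous-time branching process.

In many networks the attractiveness of a vertex reflects its history. Dahiya and den Hollander [7] and Bhamidi, van der Hofstad, den Hollander and Ray [6] introduced *self-reinforcement*, where weights accumulate over time. Banerjee, Bhamidi, Dey and Sakanaveeti [4] studied vertices that see a *macroscopically delayed* copy of the network. In both models the embedding is lost. All three papers treat affine attachment functions, for which the normalising constant is known in advance. For nonlinear functions it is a random functional of the whole past, and it feeds back into the evolution of every vertex.

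This paper develops the nonlinear theory.

### 1.1 Network evolution with memory

Let $\mathcal T_1$ be a single edge between the root $v_0$ and $v_1$. The tree $\mathcal T_{n+1}$ arises from $\mathcal T_n$ by attaching $v_{n+1}$ to one existing vertex, its parent. Let $\mathcal F_n$ be the history up to time $n$, and let $p(v,n)$ be the conditional probability that $v$ is the parent of $v_{n+1}$. Write $d(v,n)$ for the degree of $v$ in $\mathcal T_n$, with $d(v,n)=0$ before $v$ is born, and put $M_n=\max_v d(v,n)$.

Fix a nondecreasing function $f\colon\{1,2,\dots\}\to(0,\infty)$. Put $f(0)=0$ and $F_n=\sum_v f(d(v,n))$. The *self-reinforced tree* is defined by
$$
p(v,n)=\frac{\theta(v,n)}{\Theta_n},\qquad \theta(v,n)=\sum_{m=1}^n f(d(v,m)),\qquad \Theta_n=\sum_{m=1}^nF_m. \tag{1.1}
$$
For $f(k)=k+\delta$ this is the model of [6], with the sum for the root started at time 1.

More generally, let $\nu$ be a probability measure on $(0,1]$, the *memory profile*. The *reinforcement rule* and the *delay rule* are, respectively,
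$$
p(v,n)=\frac{\int f(d(v,\lceil xn\rceil))\,\nu(dx)}{\int F_{\lceil xn\rceil}\,\nu(dx)}, \tag{1.2}
$$
$$
p(v,n)=\int\frac{f(d(v,\lceil xn\rceil))}{F_{\lceil xn\rceil}}\,\nu(dx). \tag{1.3}
$$
Under (1.3) we assume that $\int x^{-\varepsilon}\nu(dx)<\infty$ for some $\varepsilon>0$. Uniform $\nu$ in (1.2) gives (1.1), and $\nu=\delta_1$ gives classical preferential attachment. Up to rounding and the initial configuration, (1.3) is the macroscopic delay model of [4].

### 1.2 Main contributions of this paper

We first show that, for both rules and a large class of $f$, the network is a branching process up to $o(n)$ rewired edges. This gives the local limit, and leads to the tail of the degree distribution and the growth of the largest degree. We then establish the transitions of the self-reinforced tree at $\alpha=\frac12$, at $\alpha=1$ and at $\alpha=1+1/k$.

Two arguments replace the embedding. The first is a step-by-step coupling whose errors reproduce subcritically. The second is a pathwise comparison of two vertices, which holds whatever the rest of the network does and so needs no information on the normalising constant.

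### 1.3 Outline of the remainder of the paper

Section 2 defines the limit object, states the results and discusses them. Section 3 recalls the tools we use. Section 4 analyses the limiting branching process. Section 5 proves the theorems.

## 2. Results

### 2.1 A branching process with memory

Put $\Delta_0=f(1)$, $\Delta_j=f(j+1)-f(j)$ for $j\ge1$, and $L=\sup_{j\ge1}\Delta_j$. Let $\pi$ be the law of $-\log x$, where $x$ has law $x\,\nu(dx)/\int y\,\nu(dy)$ under (1.2) and law $\nu$ under (1.3). Define
$$
\mu(du)=e^u\pi(du),\qquad u\ge0.
$$
For the self-reinforced tree, $\mu(du)=2e^{-u}du$.

For $c>0$, let $\xi_c$ be the counting process with points $\sigma_1<\sigma_2<\cdots$ and stochastic intensity
$$
\rho(a)=\frac1c\int_{[0,a]}f\big(1+\xi_c(a-u)\big)\,\mu(du)=\frac1c\sum_{j\ge0}\Delta_j\,\mu([0,a-\sigma_j]), \tag{2.1}
$$
where $\sigma_0=0$. That is, given $\sigma_1,\dots,\sigma_k$, the hazard rate of $\sigma_{k+1}$ is the last expression summed over $j\le k$. Let $T$ be an independent exponential variable with mean 1, and put $g(c)=\mathbb E\,\xi_c(T)$.

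**Assumption 2.1.** $L<\infty$, and $g(c)>1$ for some $c>L$.

**Lemma 2.2 (The normalising constant).** *Under Assumption 2.1 there is a unique $\Phi>L$ with $g(\Phi)=1$, and $\Phi=\mathbb E f(1+\xi_\Phi(T))$. The assumption holds for every memory profile if $f$ is affine or if $L\le f(1)$. In particular, it holds whenever $f(k)/k$ is nonincreasing.*

Write $\xi=\xi_\Phi$ and $D=1+\xi(T)$. Let $\mathrm{BP}$ be the continuous-time branching process, started from one individual, in which individuals reproduce according to independent copies of $\xi$. Label them $v_0,v_1,\dots$ in order of birth, and let $\mathcal T'_n$ be the genealogical tree of $v_0,\dots,v_n$. Let $\varpi$ be the law of the finite rooted tree $\mathrm{BP}(T)$.

For $f(k)=k+\delta$ we have $\Phi=2+\delta$, and in the self-reinforced case (2.1) reduces to the hazard rates of [6].

### 2.2 Main results

**Theorem 2.3 (Coupling and local limit).** *Consider either rule, and suppose that Assumption 2.1 holds. Then $(\mathcal T_n)$ and $\mathrm{BP}$ can be coupled so that, almost surely, only $o(n)$ of the vertices $v_1,\dots,v_n$ have different parents in $\mathcal T_n$ and $\mathcal T'_n$.*

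*Moreover, almost surely, $F_n/n\to\Phi$ and $\mathcal T_n$ converges locally to the* `sin`*-tree with fringe distribution $\varpi$. In particular, the fraction of vertices of degree $k$ converges to $\mathbb P(D=k)$.*

The next theorem assumes that the total mass $|\mu|$ is finite. This is automatic under (1.2), and means $\int x^{-1}\nu(dx)<\infty$ under (1.3).

**Theorem 2.4 (Tails and degree growth).** *Let $f(k)=k^\alpha$ with $0<\alpha<1$. Suppose that $|\mu|<\infty$, and put $\beta=|\mu|/\Phi$. Then*
$$
-\log\mathbb P(D>k)\sim\frac{k^{1-\alpha}}{(1-\alpha)\beta},\qquad k\to\infty,
$$
*and almost surely, for every vertex $v$,*
$$
d(v,n)\sim M_n\sim\big((1-\alpha)\beta\log n\big)^{1/(1-\alpha)},\qquad n\to\infty.
$$

The last two theorems concern the self-reinforced tree (1.1) with $f(k)=k^\alpha$. A *persistent hub* is a vertex that is the unique vertex of maximal degree at all sufficiently large times.

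**Theorem 2.5 (Persistence).**

(a) *If $0<\alpha\le\frac12$, then almost surely $d(u,n)-d(v,n)$ takes both signs infinitely often, for all $u\ne v$. Hence there is no persistent hub.*

(b) *If $\alpha>\frac12$, then almost surely there is a persistent hub $v^*$.*

**Theorem 2.6 (Condensation).** *Let $\alpha>1$, and let $k_*$ be the smallest integer with $k_*(\alpha-1)>1$. The following hold almost surely.*

(a) *The hub $v^*$ is the only vertex of infinite degree in $\mathcal T_\infty=\bigcup_n\mathcal T_n$. The number $n-d(v^*,n)$ stays bounded if $\alpha>2$, while*
$$
n-d(v^*,n)\sim\frac{\alpha+1}{2}\sum_{m=1}^n m^{1-\alpha}\qquad\text{if }1<\alpha\le2.
$$

(b) *$\mathcal T_\infty$ is obtained from a finite tree containing $v^*$ by attaching to $v^*$ infinitely many copies of every rooted tree with at most $k_*$ vertices.*

### 2.3 Intuition for the coupling

Suppose that $F_n\approx\Phi n$. On the time scale $t=\log n$, a vertex then gains children at the rate (2.1), and a uniformly chosen vertex has an exponential age. The average number of children in a large tree is close to one, which forces $g(\Phi)=1$. The difficulty is to show that $F_n/n$ converges at all, since a delayed feedback loop need not settle.

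We therefore start from $\mathrm{BP}$, whose behaviour is known, and ask how fast the true network can drift away from it. Suppose that a fraction $y$ of the edges have been placed differently. Each such edge adds at most $L$ to one weight and removes at most $L$ from another, out of a total of about $\Phi n$. The next choices can thus be made to differ with probability at most about $(L/\Phi)y$. Memory only averages this bound over earlier times. Since $L<\Phi$, the fraction $y$ must vanish.

### 2.4 Discussion

Memory leaves the critical values of $\alpha$ where they are in the classical model, but changes the leading constants. For $0<\alpha<1$ we have $1<\Phi=\mathbb E D^\alpha\le2^\alpha$, because $\mathbb E D=2$. Hence $\beta=2/\Phi>1$ for the self-reinforced tree, whereas $\beta<1$ for $\nu=\delta_1$. Self-reinforcement thus makes the tail heavier already on the logarithmic scale. For $1<\alpha\le2$ it lets more edges escape the hub: without memory, the calculation in Section 5.5 gives 1 in place of $(\alpha+1)/2$.

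The closest earlier results with memory are the local limits for affine $f$ in [4, 6]. Our limit object is the nonlinear version of theirs. Nonlinear $f$ is treated in [5] for delays of order $o(n)$, where the limit is the memoryless one.

Without memory, the local limit is due to [17], whose use of Nerman's theorem we follow, and the structure in Theorem 2.6(b) is due to [15]. For Theorem 2.5 see [3, 8, 10]. Iyer [12] showed that $\sum_k f(k)^{-2}<\infty$ alone does not imply persistence, even without memory. As in [10], we reduce persistence to finitely many candidates and then separate them in pairs. The plan of letting noise create a lead that the drift then preserves goes back to Pemantle [16].

We do not know how far Assumption 2.1 can be weakened. Theorems 2.5 and 2.6 use the additive form of (1.1), and we do not claim them for other memory profiles.

## 3. Local convergence and other tools

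### 3.1 Fringes and `sin`-trees

We follow Aldous [1]. The *fringe* of a vertex is the rooted tree formed by that vertex and its descendants. For finite rooted trees $\mathbf s,\mathbf t$, let $Q(\mathbf s,\mathbf t)$ count the children of the root of $\mathbf s$ with fringe isomorphic to $\mathbf t$. A probability law $\varpi$ is a *fringe distribution* if $\sum_{\mathbf s}\varpi(\mathbf s)Q(\mathbf s,\mathbf t)=\varpi(\mathbf t)$ for all $\mathbf t$. In that case the numbers
$$
\varpi(\mathbf t_r)\prod_{j=1}^rQ(\mathbf t_j,\mathbf t_{j-1})
$$
form a consistent family of laws. They define a random tree with a single infinite path, the `sin`-tree, in which $\mathbf t_j$ is the fringe of the $j$-th ancestor of a distinguished vertex.

In a finite tree, the number of vertices whose successive ancestors have fringes $\mathbf t_0,\dots,\mathbf t_r$ equals the number of vertices with fringe $\mathbf t_r$ times the same product. So if the fringe frequencies converge to a fringe distribution, then the trees converge locally, in the Benjamini–Schramm sense, to the `sin`-tree.

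### 3.2 Nerman's theorem

We use [14, Theorem 6.3 and Section 7] in the following form. Consider an almost surely surviving branching process with non-lattice reproduction ages $\sigma_k$. Suppose that $\sum_{k\ge1}\mathbb Ee^{-\sigma_k}=1$ and that $\sum_{k\ge1}\mathbb Ee^{-s\sigma_k}<\infty$ for some $s<1$. Let $\chi(a)\ge0$ be a càdlàg score assigned to an individual of age $a$, which may depend on its descendants, with $\mathbb E\sup_ae^{-sa}\chi(a)<\infty$. Then the average score in the population at time $t$ converges almost surely to $\mathbb E\chi(T)$.

### 3.3 Martingales

The following facts are standard [9, 11].

**(M1)** (Lévy.) Let $E_n$ be adapted events, and put $A_n=\sum_{m\le n}\mathbb P(E_m\mid\mathcal F_{m-1})$. Almost surely, $\sum_{m\le n}\mathbf 1_{E_m}$ is bounded if $A_\infty<\infty$, and is asymptotic to $A_n$ otherwise. We apply this to all vertices simultaneously, so that it also applies to $v^*$.

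**(M2)** Let $S_n$ be a martingale with bounded increments and predictable variance $V_n$. Almost surely, $S_n=O(1+\sqrt{V_n}\log(2+V_n))$. On $\{V_\infty=\infty\}$ we have $\limsup S_n=\infty$ and $\liminf S_n=-\infty$.

**(M3)** (Freedman.) If $S_0=0$ and the increments are bounded by 1, then
$$
\mathbb P\big(\max_{m\le n}|S_m|\ge x,\ V_n\le V\big)\le2e^{-x^2/(2V+2x)}.
$$
The same bound holds for a compensated unit-rate Poisson process on $[0,V]$.

## 4. Properties of the limiting branching process

*Proof of Lemma 2.2.* Put $\hat\mu(s)=\int e^{-su}\mu(du)$. Then $\hat\mu(1)=1$, and $\hat\mu(s)\to1$ as $s\uparrow1$ by our assumptions on $\nu$. Since $\int_0^\infty e^{-sa}\mu([0,a-\sigma])\,da=e^{-s\sigma}\hat\mu(s)/s$, the compensation formula and (2.1) give
$$
\sum_{j=1}^k\mathbb Ee^{-s\sigma_j}\le\frac{\hat\mu(s)}{cs}\sum_{j=0}^{k-1}\Delta_j\mathbb Ee^{-s\sigma_j}\le\frac{\hat\mu(s)}{cs}\Big(f(1)+L\sum_{j=1}^k\mathbb Ee^{-s\sigma_j}\Big).
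$$
Hence, for every $c>L$,
$$
\sum_{j\ge1}\mathbb Ee^{-s\sigma_j}<\infty\quad\text{for some }s<1\text{ with }\hat\mu(s)<\infty. \tag{4.1}
$$
For $k=\infty$ the first inequality is an equality. Taking $s=1$ and using $\mathbb Ee^{-\sigma_j}=\mathbb P(\sigma_j\le T)$, we get
$$
g(c)=\frac1c\,\mathbb Ef(1+\xi_c(T))\le\frac{f(1)}{c-L},\qquad c>L. \tag{4.2}
$$

Let $\Gamma_1<\Gamma_2<\cdots$ be a unit-rate Poisson process. Put $G(a)=\int_0^a\mu([0,b])\,db$ for $a\ge0$, and $G(a)=0$ for $a<0$. We can realise $\sigma_{k+1}$ as the solution $a$ of
$$
\sum_{j\le k}\Delta_jG(a-\sigma_j)=c\,\Gamma_{k+1}.
$$
The left-hand side is continuous and unbounded in $a$, and strictly increasing where it is positive. By induction, each $\sigma_k$ with $k\ge1$ is finite, and is continuous and strictly increasing in $c$. So $g$ is continuous and strictly decreasing on $(L,\infty)$, and it tends to 0 by (4.2). This proves the first claim.

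If $f(k)=k+\delta$, then (4.2) gives $g(c)=(1+\delta)/(c-1)$, so the assumption holds. Multiplying $f$ by a constant only rescales $c$.

Suppose next that $L\le f(1)$. For $L<c\le L+1$ we have $c\,g(c)\ge\mathbb Ef(1+\xi_{L+1}(T))$. This expectation exceeds $L$. That is clear if $L=0$. Otherwise $f$ is nonconstant and $\xi_{L+1}(T)$ is unbounded, so the expectation exceeds $f(1)$. Hence $g(c)>1$ for $c$ close to $L$.

Finally, if $f(k)/k$ is nonincreasing, then $\Delta_k\le f(k)/k\le f(1)$. ∎

Let $0=\tau_0<\tau_1<\cdots$ be the birth times in $\mathrm{BP}$, and put $K(t)=\max\{m:\tau_m\le t\}$. Let $w'_m$ be the vector whose $i$-th entry is $f(1+\text{number of children of }v_i\text{ in }\mathcal T'_m)$ for $i\le m$, and 0 for $i>m$. Let $F'_m$ be the sum of its entries.

**Lemma 4.1 (Laws of large numbers).** *The law $\varpi$ is a fringe distribution. Almost surely, the fringe frequencies of $\mathcal T'_n$ converge to $\varpi$, and*
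$$
\frac{F'_m}m\to\Phi,\qquad\frac{K(t-u)}{K(t)}\to e^{-u}\ \text{ for all }u\ge0,\qquad\frac1{K(t)}\int_{[0,t]}F'_{K(t-u)}\,\mu(du)\to\Phi .
$$

*Proof.* Since $T$ is memoryless,
$$
\sum_{\mathbf s}\varpi(\mathbf s)Q(\mathbf s,\mathbf t)=\sum_{j\ge1}\mathbb P(\sigma_j\le T)\,\varpi(\mathbf t)=g(\Phi)\varpi(\mathbf t)=\varpi(\mathbf t).
$$
For the limits, apply Nerman's theorem to four scores: the indicator that the fringe is $\mathbf t$, $f(1+\xi(a))$, $\mathbf 1_{\{a\ge u\}}$, and $\Phi\rho(a)$. Their means at age $T$ are $\varpi(\mathbf t)$, $\Phi$, $e^{-u}$ and $\Phi$. In each case $\sup_ae^{-sa}\chi(a)\le C\sum_{j\ge0}e^{-s\sigma_j}$, which is integrable by (4.1). Monotonicity extends the limit for $K(t-u)/K(t)$ from rational $u$ to all $u$. ∎

## 5. Proofs

### 5.1 Local convergence: Proof of Theorem 2.3

For a nonnegative vector $a$, write $|a|$ for the sum of its entries. For a real vector $z$, put
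$$
\|z\|=\max\Big\{\sum_i(z_i)_+,\ \sum_i(z_i)_-\Big\}.
$$
This is a norm. It is at most the $\ell^1$-norm, and it induces the total variation distance on probability vectors. For nonzero nonnegative vectors $a,b$,
$$
\Big\|\frac a{|a|}-\frac b{|b|}\Big\|\le\frac{\|a-b\|}{\max(|a|,|b|)}. \tag{5.1}
$$
Indeed, if $|a|\ge|b|$, then $(a_i/|a|-b_i/|b|)_+\le(a_i-b_i)_+/|a|$.

The proof has four steps.

**1. The coupling.** Put $w_m=(f(d(v_i,m)))_{i\ge0}$ and $j_n(u)=\lceil ne^{-u}\rceil$. The law $p_n$ of the parent of $v_{n+1}$ in the network is
$$
p_n=\frac{\int w_{j_n(u)}\,\mu(du)}{\int F_{j_n(u)}\,\mu(du)}\quad\text{under (1.2)},\qquad p_n=\int\frac{w_{j_n(u)}}{F_{j_n(u)}}\,\pi(du)\quad\text{under (1.3)}.
$$
In $\mathrm{BP}$, given the history up to $\tau_n$ and the value of $\tau_{n+1}$, the parent of $v_{n+1}$ is chosen proportionally to the hazard rates. Its law is therefore
$$
q_n=\frac{b_n}{|b_n|},\qquad b_n=\int_{[0,\tau_{n+1}]}w'_{k_n(u)}\,\mu(du),\qquad k_n(u)=K(\tau_{n+1}-u)\wedge n.
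$$

Given both histories, first sample $\tau_{n+1}$ from its conditional law in $\mathrm{BP}$. Then sample the two parents from a maximal coupling of $p_n$ and $q_n$. Each process has the correct law. Let $Y_n$ count the vertices among $v_1,\dots,v_n$ whose parents differ. By (M2), almost surely,
$$
Y_n=\sum_{m<n}\|p_m-q_m\|+o(n). \tag{5.2}
$$

**2. The branching process almost follows the rule.** Let $p'_n$ be defined as $p_n$, with $w',F'$ in place of $w,F$. With $P_m=w'_m/F'_m$ we can write
$$
p'_n=\int P_{j_n(u)}\,\pi_n(du),\qquad q_n=\int P_{k_n(u)}\,\pi'_n(du),
$$
for probability measures $\pi_n,\pi'_n$. Here $\pi_n=\pi$ under (1.3), $\pi_n(du)\propto F'_{j_n(u)}\mu(du)$ under (1.2), and
$$
\pi'_n(du)=\frac{F'_{k_n(u)}}{|b_n|}\,\mathbf 1_{\{u\le\tau_{n+1}\}}\,\mu(du).
$$

One new vertex changes $w'$ by at most $L+f(1)$ in $\ell^1$-norm. So the truncation at $n$ in $k_n(u)$ changes $|b_n|$ by $O(1)$, and Lemma 4.1 gives $|b_n|/n\to\Phi$ and $k_n(u)/n\to e^{-u}$. Under (1.2) the measure $\mu$ is finite, so $n^{-1}\int F'_{j_n(u)}\mu(du)\to\Phi$ by bounded convergence.

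It follows that the $\mu$-densities of $\pi_n$ and $\pi'_n$ converge pointwise to $e^{-u}$. By Scheffé's lemma, both measures converge to $\pi$ in total variation. Moreover, for each $u$, (5.1) gives
$$
\|P_{j_n(u)}-P_{k_n(u)}\|\le\frac{(L+f(1))\,|j_n(u)-k_n(u)|}{F'_{j_n(u)}}\to0.
$$
Hence $\|p'_n-q_n\|\to0$ almost surely.

**3. Errors are subcritical.** Each vertex counted by $Y_m$ moves one unit of degree from one vertex to another. In addition, $w'_m$ gives the root one extra unit. Since $0\le\Delta_j\le L$ for $j\ge1$,
$$
\|w_m-w'_m\|\le L(Y_m+1). \tag{5.3}
$$
Apply (5.1) to the integrals under (1.2), and to the integrands under (1.3). In both cases,
$$
\|p_n-p'_n\|\le\int\frac{L\,(Y_{j_n(u)}+1)}{F'_{j_n(u)}}\,\pi_n(du).
$$
The integrand is at most $L/f(1)$. Put $y=\limsup Y_n/n\le1$. Step 2, Lemma 4.1 and Fatou's lemma give
$$
\limsup_{n\to\infty}\|p_n-q_n\|\le\frac L\Phi\,y.
$$
By (5.2), $y\le(L/\Phi)y$. Since $L<\Phi$, we conclude that $y=0$. Now (5.3) gives $F_n/n\to\Phi$.

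**4. Fringes.** Call a vertex *affected* if it is counted by $Y_n$, or is the parent of such a vertex in either tree. There are at most $3Y_n$ affected vertices. A fringe of $\mathcal T'_n$ without affected vertices is also a fringe of $\mathcal T_n$. Distinct fringes of the same size are disjoint. So for each $\mathbf t$, the number of vertices with fringe $\mathbf t$ in $\mathcal T_n$ is at least the corresponding number in $\mathcal T'_n$ minus $3Y_n$.

The lower limit of the frequency of $\mathbf t$ is therefore at least $\varpi(\mathbf t)$. As $\varpi$ has total mass one, all frequencies converge. Section 3.1 and Lemma 4.1 complete the proof. ∎

### 5.2 Tails and degree growth: Proof of Theorem 2.4

**1. A fixed vertex.** Under both rules,
$$
n\,p(v,n)=\int f\big(d(v,j_n(u))\big)\,\kappa_n(du), \tag{5.4}
$$
where $\kappa_n$ does not depend on $v$. Its $\mu$-density is $n/\int F_{j_n(u')}\mu(du')$ under (1.2), and $ne^{-u}/F_{j_n(u)}\le1$ under (1.3). By Theorem 2.3, $\kappa_n\to\mu/\Phi$ in total variation, so $|\kappa_n|\to\beta$.

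Put $A(n)=\sum_{m<n}p(v,m)$. By (5.4), $A(n)\to\infty$, so $d(v,n)\sim A(n)$ by (M1). Using (5.4) again,
$$
A(n+1)-A(n)\le(\beta+o(1))A(n)^\alpha/n.
$$
The increments of $\log A(n)$ are thus $o(1/n)$, and $A(j_n(u))\sim A(n)$ for each $u$. Bounded convergence in (5.4) now gives $A(n+1)-A(n)\sim\beta A(n)^\alpha/n$. Summing, we get $A(n)^{1-\alpha}\sim(1-\alpha)\beta\log n$.

**2. The maximal degree.** Fix $\beta'>\beta$, $r>0$ and $N\ge1$, and put
$$
\Psi(k)=\prod_{j=1}^{k-1}\Big(1+\frac r{\beta'f(j)}\Big).
$$
If $v$ is present at time $n$ and $|\kappa_n|\le\beta'$, then $p(v,n)\le\beta'f(d(v,n))/n$. In that case
$$
\mathbb E[\Psi(d(v,n+1))\mid\mathcal F_n]\le(1+r/n)\,\Psi(d(v,n)).
$$
Let $\Omega_N$ be the event that $|\kappa_n|\le\beta'$ for all $n\ge N$. Stopping at the first violation and summing over vertices gives $\mathbb E[\Psi(M_n);\Omega_N]\le C_Nn^{r+1}$.

Since $\mathbb P(\Omega_N)\to1$, the Borel–Cantelli lemma shows that $\Psi(M_n)\le n^{r+3}$ eventually. Also $\log\Psi(k)\sim rk^{1-\alpha}/((1-\alpha)\beta')$. Letting $r\to\infty$ and $\beta'\downarrow\beta$ gives the upper bound on $M_n$. The lower bound follows from Step 1.

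**3. The tail.** We have $\mathbb P(D>k)=\mathbb Ee^{-\sigma_k}$. The hazard rate of $\sigma_j$ is at most $\beta f(j)$, so
$$
\mathbb Ee^{-\sigma_k}\le\prod_{j=1}^k\Big(1+\frac1{\beta f(j)}\Big)^{-1}.
$$
This is the required upper bound.

For the lower bound, put $X(a)=\int_0^a\rho(b)\,db$. Then $\xi(a)=\#\{k:\Gamma_k\le X(a)\}\sim X(a)$. We argue as in Step 1. From $X'\le(\beta+o(1))X^\alpha$ we get $X(a-u)\sim X(a)$, and then $X'\sim\beta X^\alpha$ by (2.1). Hence $\sigma_k\sim k^{1-\alpha}/((1-\alpha)\beta)$ almost surely. Restricting $\mathbb Ee^{-\sigma_k}$ to the event that $\sigma_k$ is at most $1+\varepsilon$ times this value completes the proof. ∎

### 5.3 Changing leaders: Proof of Theorem 2.5(a)

From now on we consider (1.1) with $f(k)=k^\alpha$. In this section $0<\alpha\le\frac12$.

Write $t=\log n$ and $\varphi=t^{\alpha/(1-\alpha)}$. By Theorems 2.3 and 2.4, for each fixed $v$,
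$$
\Theta_n\sim n^2/\beta,\qquad d(v,n)\asymp t\varphi,\qquad p(v,n)\asymp\varphi/n.
$$
We write $\tilde O(x)$ for a quantity that is almost surely $O(x(\log t)^C)$ for some $C$, uniformly in $n/t^2\le m\le n$ when it depends on $m$.

Put $H(k)=\sum_{j=1}^{k-1}j^{-\alpha}$ and
$$
y(v,n)=\frac{\theta(v,n)}{f(d(v,n))}=\sum_{m\le n}\Big(\frac{d(v,m)}{d(v,n)}\Big)^\alpha.
$$
Summing from the birth of $v$, we have the decomposition
$$
H(d(v,n))=\sum_{l<n}\frac{y(v,l)}{\Theta_l}+S_v(n), \tag{5.5}
$$
where $S_v$ is a martingale with bounded increments and predictable variance $O(t)$. We show that the drift is the same for all vertices, up to a convergent series.

**1. A first estimate.** On the block $[2^j,2^{j+1}]$, the compensated degree of $v$ has predictable variance $O(\varphi)$. Apply (M3) with $V=\varphi\log j$ and $x=\sqrt\varphi(\log j)^2$, where $\varphi$ is evaluated at $n=2^j$. The resulting bounds are summable in $j$. Since $[n/t^2,n]$ meets $O(\log t)$ blocks,
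$$
d(v,n)-d(v,m)=\sum_{l=m}^{n-1}p(v,l)+\tilde O(\sqrt\varphi). \tag{5.6}
$$
In particular, $d(v,m)/d(v,n)=1+\tilde O(1/t)$. The terms with $m<n/t^2$ contribute at most $n/t^2$ to $y(v,n)$. Hence $y(v,n)=n(1+\tilde O(1/t))$.

**2. A second estimate.** Define $x_n$ by $x_n^{1-\alpha}=(1-\alpha)\sum_{l<n}l/\Theta_l$. It does not depend on $v$. We have $H(k)=k^{1-\alpha}/(1-\alpha)+O(1)$, and $S_v(n)=\tilde O(\sqrt t)$ by (M2). So (5.5) and Step 1 give
$$
d(v,n)=x_n\big(1+\tilde O(t^{-1/2})\big),\qquad p(v,n)=\frac{n\,x_n^\alpha}{\Theta_n}\big(1+\tilde O(t^{-1/2})\big).
$$
Inserting this into (5.6), we obtain
$$
\frac{d(v,m)}{d(v,n)}=1-\frac1{x_n}\sum_{l=m}^{n-1}\frac{l\,x_l^\alpha}{\Theta_l}+\tilde O(t^{-3/2})+\tilde O(t^{-1}\varphi^{-1/2}).
$$
The main term does not depend on $v$. Therefore $y(u,n)-y(v,n)=O(nt^{-1-\varepsilon})$ for some $\varepsilon>0$, and
$$
\sum_n\frac{|y(u,n)-y(v,n)|}{\Theta_n}<\infty.
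$$

**3. Conclusion.** For $u\ne v$, the increment of $S_u-S_v$ has conditional variance
$$
\frac{p(u,n)}{f(d(u,n))^2}+\frac{p(v,n)}{f(d(v,n))^2}-O(n^{-2})\asymp\frac1{n(\log n)^{\alpha/(1-\alpha)}}.
$$
This is not summable when $\alpha\le\frac12$. By (M2), (5.5) and Step 2, $H(d(u,n))-H(d(v,n))$ is unbounded above and below. ∎

### 5.4 The persistent hub: Proof of Theorem 2.5(b)

Throughout this section $\alpha>\frac12$. Given $\mathcal F_N$ for a finite stopping time $N$, we can generate the future as follows. Give each vertex $w$ an independent unit-rate Poisson process $\Pi_w$ and a clock $X_w$ set to zero. While the tree is $\mathcal T_n$, run the clock of $w$ at speed $p(w,n)$. The first vertex whose clock reaches a new point of its Poisson process becomes the parent of $v_{n+1}$.

Let $X_w(n)$ be the clock reading when $v_n$ arrives. For $u,v\in\mathcal T_N$ and $n\ge N$,
$$
d(v,n)=d(v,N)+\Pi_v(X_v(n)),\qquad\frac{X_u(n+1)-X_u(n)}{X_v(n+1)-X_v(n)}=\frac{\theta(u,n)}{\theta(v,n)}. \tag{5.7}
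$$
The total weight does not appear in these relations.

**Lemma 5.1 (Comparison).** *Let $\psi$ be increasing, concave and continuously differentiable on $[0,\infty)$, with $\psi(0)=0$. Suppose that $\theta(u,N)\ge\psi'(0)\theta(v,N)$ and*
$$
f\big(d(u,N)+\Pi_u(\psi(x))\big)\ge\psi'(x)\,f\big(d(v,N)+\Pi_v(x)\big)\qquad\text{for all }x\ge0. \tag{5.8}
$$
*Then $f(d(u,n))\ge\psi'(X_v(n))\,f(d(v,n))$ for all $n\ge N$.*

*Proof.* We show by induction that
$$
X_u(n)\ge\psi(X_v(n)),\qquad\theta(u,n)\ge\psi'(X_v(n))\,\theta(v,n).
$$
By (5.8), the first inequality at time $n$ implies the conclusion at time $n$. If both hold at time $n$, then (5.7) and concavity give
$$
X_u(n+1)\ge\psi(X_v(n))+\psi'(X_v(n))\big(X_v(n+1)-X_v(n)\big)\ge\psi(X_v(n+1)).
$$
So the conclusion holds at time $n+1$. Add it to the second inequality at time $n$, and use that $\psi'$ is nonincreasing. This gives the second inequality at time $n+1$. ∎

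**Lemma 5.2 (Keeping a lead).** *There are $\varepsilon_0,c,C>0$, depending only on $\alpha$, for which the following hold.*

(a) *Suppose that $0<\varepsilon\le\varepsilon_0$, $1\le d(v,N)\le k$, $d(u,N)\ge(1+\varepsilon)k$ and $\theta(u,N)\ge(1+\varepsilon)\theta(v,N)$. With conditional probability at least $1-Ce^{-c\varepsilon^2k}$, we have $d(u,n)>d(v,n)$ for all $n\ge N$ and, if $\alpha>1$, also $f(d(u,n))\ge(1+\varepsilon)f(d(v,n))$.*

(b) *Let $\alpha>1$, and let $R\ge4$ satisfy $(R/4)^\alpha\ge R$. Suppose that $v$ is born at time $N$ and that $K=d(u,N)\ge R$. With conditional probability at least $1-2e^{-K/R}$, we have $f(d(u,n))\ge Rf(d(v,n))$ for all $n\ge N$.*

*Proof.* (a) Take $\gamma=1$ if $\alpha>1$, and $\gamma\in(\frac12,\alpha)$ otherwise. Choose $\eta>0$ with $\alpha(1-3\eta)>\gamma$. Consider the event that
$$
|\Pi_w(x)-x|\le\eta\varepsilon k^{1-\gamma}(k+x)^\gamma\qquad\text{for all }x\ge0\text{ and }w\in\{u,v\}.
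$$
Apply (M3) on the ranges $2^jk\le k+x\le2^{j+1}k$. The event fails with probability at most $4\sum_{j\ge0}\exp(-\eta^2\varepsilon^2k\,2^{j(2\gamma-1)}/8)$, and hence with probability at most $Ce^{-c\varepsilon^2k}$.

Put $\psi(x)=x+\varepsilon(k^{1-\gamma}(k+x)^\gamma-k)$. With $y=k+x$ and $z=\varepsilon(k/y)^{1-\gamma}\le\varepsilon$, we have
$$
\psi'(x)=1+\gamma z,\qquad(1+\varepsilon)k+\psi(x)=y(1+z)\le2y.
$$
On the above event,
$$
d(u,N)+\Pi_u(\psi(x))\ge y(1+z-2\eta z),\qquad d(v,N)+\Pi_v(x)\le y(1+\eta z).
$$
The $\alpha$-th power of the ratio of these bounds is $1+\alpha(1-3\eta)z+O(z^2)$. This is at least $1+\gamma z$ when $\varepsilon_0$ is small. So Lemma 5.1 applies.

(b) Take $\psi(x)=Rx$, and note that $\theta(u,N)\ge K\ge R=R\,\theta(v,N)$. The processes $e^{x/2-\Pi_u(x)}$ and $e^{\Pi_v(x)-2x}$ are supermartingales. So with probability at least $1-2e^{-K/R}$, we have $\Pi_u(x)\ge(x-K)/2$ and $\Pi_v(x)\le2x+K/R$ for all $x$. Then
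$$
K+\Pi_u(Rx)\ge\tfrac12(K+Rx),\qquad1+\Pi_v(x)\le\tfrac2R(K+Rx),
$$
and (5.8) follows. ∎

**Lemma 5.3 (Growth of the maximum).** *Almost surely, $M_n\ge(\log n)^2$ for large $n$, and there is a random $B<\infty$ with*
$$
p(v,n)\le B\,d(v,n)/n\qquad\text{for all }v,n. \tag{5.9}
$$
*If $\alpha>1$, then almost surely $\liminf M_n/n>0$, and for every $R$ there is a random $J$ with*
$$
f(d(v_i,n))\le f(M_n)/R\qquad\text{for all }n\ge i>J. \tag{5.10}
$$

*Proof.* For $\alpha\le1$, (5.9) follows from $\theta(v,n)\le n\,d(v,n)$ and $\Theta_n\ge n^2/2$. For $\alpha<1$, the bound on $M_n$ follows from Theorem 2.4.

Let $\alpha\ge1$. Choose a vertex $u$ of degree $K=M_n$ at time $n$, and put
$$
S=d(u,2n)-K,\qquad A=\sum_{m=n}^{2n-1}p(u,m).
$$
Since $1-e^{-1}\ge\frac12$, we have $\mathbb E[e^{A/2-S}\mid\mathcal F_n]\le1$. Also $\theta(u,m)\ge(m-n+1)K^\alpha$. Hence
$$
\mathbb P(S\le A/2-x\mid\mathcal F_n)\le e^{-x},\qquad A\ge\frac{n^2K^\alpha}{2\Theta_{2n}}. \tag{5.11}
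$$

If $M_{2n}\le4K$, then $F_l\le4n(4K)^{\alpha-1}$ for $l\le2n$. So $A\ge4c_0K$ with $c_0=4^{-\alpha-2}$. Taking $x=c_0K$ in (5.11), we find
$$
\mathbb P\big(M_{2n}\ge(1+c_0)M_n\mid\mathcal F_n\big)\ge1-e^{-c_0}.
$$
By (M1) along $n=2^j$, there is $\varepsilon>0$ with $M_n\ge n^\varepsilon$ eventually.

Now let $\alpha>1$. Apply Lemma 5.2(b) at time $i$ to $v_i$ and a vertex of maximal degree, on the event $M_i\ge(\log i)^2$. The failure probabilities are summable, which proves (5.10).

If $M_{2n}\le4K$, then (5.10) gives, for $l\le2n$,
$$
F_l\le(J+1)(4K)^\alpha+4n(4K)^{\alpha-1}R^{-1+1/\alpha}.
$$
For a large fixed $R$, it follows that $A\ge\min(c_Jn,16K)$ for some $c_J>0$. By (5.11) and the Borel–Cantelli lemma, $S\ge A/2-2\log n$ for all large $n$. Since $K\ge n^\varepsilon$, we obtain
$$
M_{2n}\ge\min(4M_n,\ c_Jn/4)\qquad\text{for all large }n.
$$
Hence $\liminf M_n/n>0$. This gives $\liminf\Theta_n/n^{\alpha+1}>0$, so that $p(v,n)\le B(d(v,n)/n)^\alpha$. Since $d(v,n)\le n$, (5.9) follows. ∎

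**Proposition 5.4 (Separation).** *Let $u\ne v$. Almost surely on the event that both degrees tend to infinity, $d(u,n)-d(v,n)$ is eventually nonzero and of constant sign. If $\alpha>1$, then moreover $d(u,n)/d(v,n)$ tends to $0$ or to $\infty$.*

*Proof.* The proof has four steps.

**1. Reduction.** Say that $u$ is *ahead* at time $n$ if $d(u,n)\ge d(v,n)$ and $\theta(u,n)\ge\theta(v,n)$. When the degrees are equal, one of the two vertices is ahead. If they are equal only finitely often, then eventually, say, $d(u,n)>d(v,n)$. In that case $f(d(u,n))-f(d(v,n))\ge1/(2n)$, so $\theta(u,n)-\theta(v,n)\to\infty$. Thus one of the vertices is ahead infinitely often. By symmetry we may work on the event that $u$ is.

For $\delta\in(0,1]$, let $G_\delta$ be the event that $d(v,n)\to\infty$ and
$$
d(v,n')\ge1.1\,d(v,n)>0\quad\Longrightarrow\quad n'\ge(1+\delta)n.
$$
On $\{d(v,n)\to\infty\}$, some $G_\delta$ occurs almost surely. Indeed, for large $n$ the left-hand condition, (M1) and (5.9) give
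$$
\frac{d(v,n')}{20}\le\sum_{m=n}^{n'-1}p(v,m)\le B\,d(v,n')\,\frac{n'-n}n,
$$
and finitely many small $n$ are handled by decreasing $\delta$.

Let $W$ be the event that $d(u,n)>d(v,n)$ eventually and, if $\alpha>1$, that $\liminf d(u,n)/d(v,n)>1$. We claim that for each $\delta$ there are $k_0$ and $q>0$ such that
$$
\mathbb P(W\cup G_\delta^c\mid\mathcal F_N)\ge q\quad\text{if }u\text{ is ahead at time }N\text{ and }k:=d(v,N)\ge k_0. \tag{5.12}
$$
By Lévy's zero–one law, (5.12) implies that $W$ occurs almost surely on the event under consideration.

**2. An initial loss stays small.** Start the clocks at time $N$. Let $b$ be a large constant, chosen below, and let $E$ be the event that
$$
|\Pi_v(x)-x|\le\sqrt k,\qquad\Pi_u(x)\ge x+\frac{bx}{\sqrt k}-\sqrt k,\qquad0\le x\le k.
$$
By Donsker's theorem, $\mathbb P(E)\ge q'=q'(b)>0$ for large $k$.

Work on $E\cap G_\delta$. Let $N_1$ and $N_2$ be the first times at which the degree of $v$ reaches $5k/4$ and $3k/2$. For large $k$ we have $X_v(N_2)\le k$ and $N_2\ge(1+\delta)N_1$. Put
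$$
Z_n=2\sqrt k+\max_{N\le m\le n}\big(X_v(m)-X_u(m)\big).
$$
For $N\le m\le n\le N_2$, the number $x=(X_v(m)-Z_n+2\sqrt k)_+$ is at most $\min(X_u(m),k)$. So (5.7) gives
$$
d(u,m)-d(v,m)\ge\frac{bx}{\sqrt k}-Z_n. \tag{5.13}
$$
With $\alpha'=\max(\alpha,1)$, it follows that $f(d(u,m))\ge(1-\alpha'Z_n/k)f(d(v,m))$. Since $u$ is ahead at time $N$,
$$
\theta(u,n)\ge(1-\alpha'Z_n/k)\,\theta(v,n). \tag{5.14}
$$
By (5.7),
$$
Z_{n+1}\le Z_n\Big(1+\frac{\alpha'}k\big(X_v(n+1)-X_v(n)\big)\Big).
$$
Hence $Z_{N_2}\le C_1\sqrt k$, where $C_1=2e^{\alpha'}$ does not depend on $b$.

**3. A lead builds up.** Take $b\ge30C_1$ and $k$ large. For $N_1\le m\le N_2$ we have $x\ge k/5$ in (5.13), so $d(u,m)-d(v,m)\ge b\sqrt k/6$. As $d(v,m)\le2k$ and $\alpha>\frac12$,
$$
\frac{d(u,m)}{d(v,m)}\ge1+\frac b{12\sqrt k},\qquad\frac{f(d(u,m))}{f(d(v,m))}\ge1+\frac b{36\sqrt k}.
$$
Write $\theta_i=\theta(v,N_i)$. Then
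$$
\theta_2-\theta_1\ge(N_2-N_1)f(d(v,N_1))\ge\delta\theta_1,
$$
so $\theta_2-\theta_1\ge\delta\theta_2/2$. Together with (5.14) at time $N_1$, this yields, for $b$ large,
$$
\theta(u,N_2)-\theta_2\ge\Big(\frac{b\delta}{72}-\alpha'C_1\Big)\frac{\theta_2}{\sqrt k}\ge\varepsilon\theta_2,\qquad\varepsilon=\frac{b\delta}{100\sqrt k}.
$$
So the hypotheses of Lemma 5.2(a) hold at time $N_2$, with this $\varepsilon$ and with $d(v,N_2)$ in place of $k$. Fix $b$ so large that also $Ce^{-c(b\delta/100)^2}\le\frac12$, and then fix $k_0$.

Let $V\in\mathcal F_{N_2}$ be the event that $N_2<\infty$ and these hypotheses hold. We have shown that $\mathbb P(V\cup G_\delta^c\mid\mathcal F_N)\ge q'$. Lemma 5.2(a) gives $\mathbb P(W\mid\mathcal F_N)\ge\frac12\mathbb P(V\mid\mathcal F_N)$. Thus (5.12) holds with $q=q'/3$.

**4. The case $\alpha>1$.** Let $r=\liminf d(u,n)/d(v,n)>1$. Then $\liminf\theta(u,n)/\theta(v,n)\ge r^\alpha$, and (M1) gives $r\ge r^\alpha$. Hence $r=\infty$. ∎

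*Proof of Theorem 2.5(b).* On the event $M_i\ge(\log i)^2$, with $i$ large, apply Lemma 5.2(a) at time $i$. Take $v=v_i$, $u$ of maximal degree, $\varepsilon=\varepsilon_0$ and $k=M_i/(1+\varepsilon_0)$. The failure probabilities are summable. By Lemma 5.3, only finitely many vertices ever have maximal degree.

Since $M_n\to\infty$, those with bounded degree eventually drop out. By Proposition 5.4, the remaining ones are eventually strictly ordered. The first of them is a persistent hub. ∎

### 5.5 Condensation: Proof of Theorem 2.6

**1. The hub dominates.** By Proposition 5.4, $d(v,n)=o(n)$ for each $v\ne v^*$. By (5.10) this holds uniformly in $v\ne v^*$. Since the degrees sum to $2n$,
$$
\sum_{v\ne v^*}f(d(v,n))=o(n^\alpha).
$$
As $\liminf M_n/n>0$, we get $p(v^*,n)\to1$. Hence
$$
d(v^*,n)\sim n,\qquad\Theta_n\sim\frac{n^{\alpha+1}}{\alpha+1}. \tag{5.15}
$$

**2. All other degrees are finite.** Suppose that $v\ne v^*$ has infinite degree. Then $A(n)=\sum_{m<n}p(v,m)\sim d(v,n)$, and (5.15) gives $p(v,n)=O((A(n)/n)^\alpha)$. By convexity,
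$$
A(n)^{1-\alpha}-A(n+1)^{1-\alpha}\le(\alpha-1)A(n)^{-\alpha}p(v,n)=O(n^{-\alpha}).
$$
Summing from $n$ to infinity gives $\liminf A(n)/n>0$. This contradicts $d(v,n)=o(n)$.

**3. Large fringes are rare.** Let $V_l(n)$ count the vertices among $v_1,\dots,v_n$ with at least $l$ proper descendants in $\mathcal T_\infty$. Put $s_l(n)=\sum_{i\le n}i^{-l(\alpha-1)}$. For $\kappa>0$, let $\Omega_\kappa$ be the event that $\Theta_n\ge\kappa n^{\alpha+1}$ for all $n$. Almost surely, some $\Omega_\kappa$ occurs.

A fringe with at most $l$ vertices has total weight at most $nl^{\alpha+1}$ at time $n$. When $\Theta_n\ge\kappa n^{\alpha+1}$, it therefore grows at the next step with probability at most $Cn^{-\alpha}$. Summing over the birth times of the first $l$ descendants, we get
$$
\mathbb P(\Omega_\kappa,\ v_i\text{ has at least }l\text{ proper descendants})\le\Big(C\sum_{n\ge i}n^{-\alpha}\Big)^l\le C'i^{-l(\alpha-1)}. \tag{5.16}
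$$

For $l=k_*$ this is summable. So the vertices with at least $k_*$ proper descendants form a finite subtree, which contains $v^*$. By Step 2, the degrees of the vertices other than $v^*$ are uniformly bounded. Moreover, deleting the fringes of size at most $k_*$ attached to $v^*$ leaves a finite tree.

For $0\le l<k_*$ we have $s_l(i)\to\infty$ and $s_l(i)\ge i^{1-l(\alpha-1)}$. By (5.16), the series
$$
\sum_i\frac{\mathbf 1\{v_i\text{ has at least }l+1\text{ proper descendants}\}}{s_l(i)}
$$
has finite expectation on $\Omega_\kappa$. Kronecker's lemma gives
$$
V_{l+1}(n)=o(s_l(n)),\qquad0\le l<k_*. \tag{5.17}
$$

In particular, all but $o(n)$ vertices are leaves, so $\sum_{v\ne v^*}f(d(v,n))\sim n$. By (5.15),
$$
1-p(v^*,n)\sim\tfrac12(\alpha+1)\,n^{1-\alpha}.
$$
Now (M1) completes the proof of part (a).

**4. Small fringes all occur.** Fix a rooted tree $\mathbf t$ with $j+1\le k_*$ vertices. Build it from its root by adding one leaf at a time, through trees $\mathbf t_0,\dots,\mathbf t_j=\mathbf t$. Let $U_l(n)$ count the vertices other than $v_0$ whose fringe is $\mathbf t_l$ at some time up to $n$. We show by induction that
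$$
\liminf_{n\to\infty}U_l(n)/s_l(n)>0,\qquad0\le l\le j.
$$
This is clear for $l=0$.

Suppose that it holds for some $l<j$. At least $U_l(\lfloor n/2\rfloor)-V_{l+1}(n)$ vertices have fringe $\mathbf t_l$ throughout $[n/2,n]$. By (5.17), this number is eventually at least a positive multiple of $n^{1-l(\alpha-1)}$. These fringes are disjoint. Each contains a vertex of weight at least $n/2$ at which a new child turns the fringe into $\mathbf t_{l+1}$.

By (5.15), the conditional probability that $U_{l+1}$ increases at the next step is thus at least a positive multiple of $n^{-(l+1)(\alpha-1)}$. This is not summable, and (M1) completes the induction.

It follows that at least $U_j(n)-V_{j+1}(n)$ of the vertices $v_1,\dots,v_n$ have fringe $\mathbf t$ in $\mathcal T_\infty$, which is at least a positive multiple of $s_j(n)$. The parent of such a vertex is $v_0$ or is counted by $V_{j+1}(n)$. Degrees other than that of $v^*$ are uniformly bounded, so only $O(1+V_{j+1}(n))=o(s_j(n))$ of these vertices have a parent other than $v^*$. Therefore infinitely many children of $v^*$ have fringe $\mathbf t$. Together with Step 3, this proves part (b). ∎
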